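\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[comma]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Identifying Peer Effects from a Single Misclassified Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when the linear social network model is identified from one report of the network, in which links are dropped and added at unknown rates. Link formation is unrestricted, and one regressor is assumed to be continuous or randomly assigned. For undirected networks the peer effect is always identified. For directed networks it is identified outside one explicit family, in which a network $g$ has probability proportional to $\rho^{|g|}\det(I-\lambda g)$. Inside that family identification fails whenever false links occur. Neither a second measure nor a covariate that predicts links is needed. We also give two root-$S$ asymptotically normal estimators from $S$ independent groups, one of which has a closed form.
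\end{abstract}

\section{Introduction}

Surveys of who knows whom omit some true links and record some false ones, and a researcher often has only one such survey. This paper asks whether one survey is enough to learn how much people influence each other.

Consider many independent groups of size $n$, each with outcomes
\begin{equation}\label{eq:model}
y=\lambda Gy+X\beta+\varepsilon .
\end{equation}
Here $G$ is a binary adjacency matrix, $\lambda$ is the peer effect, and $X$ is an $n$-by-$K$ matrix of covariates. The sample contains $y$, $X$ and a noisy version $H$ of $G$. A non-link is reported as a link with probability $p_0$, and a link goes unreported with probability $p_1$. Both rates are unknown.

\citet{lqt25}, henceforth LQT, estimate $(\lambda,\beta)$ in this setting without modeling link formation. They first recover $(p_0,p_1)$ from the network data and then run an adjusted two-stage least squares (2SLS) regression. Their first step needs two independent reports of every link. These come from two surveys, or from the two endpoints of a link known to be undirected. It also needs a \emph{shifter}, that is, a function of $X$ that changes the probability of a link. Their method therefore covers neither a single symmetrized measure nor a single measure of a directed network. We show that the outcomes can take the place of both the second report and the shifter.

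\emph{First}, we show that every function of $H$ is a valid instrument once it is suitably adjusted. The adjustment involves $p_1$, and this separates $\lambda$ from the error rates. Under a rank condition on observables, $\lambda$ is then a fixed linear combination of the coefficients of two 2SLS regressions.

\emph{Second}, we remove the rank condition. The best one could hope for is that, given adequate variation in $X$, a single $H$ identifies $(\lambda,\beta)$ whenever the network is not always empty. Theorem~\ref{th:id}, the main result, proves this for undirected networks. It disproves it for directed networks, and finds all the counterexamples when $p_0>0$. Two examples show that the condition on $X$ cannot be dropped.

\emph{Third}, we give a minimum distance estimator that is root-$S$ asymptotically normal under only slightly stronger conditions. It requires no choice of instruments.

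\medskip\noindent\textbf{Roadmap.} Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:id} states the assumptions and the identification results. Section~\ref{sec:est} presents the estimators, and Section~\ref{sec:con} concludes. The Appendix contains the proofs.

\section{Related Literature}\label{sec:lit}

Regressions on a misclassified binary variable are usually identified with an instrument or a repeated measurement \citep{mahajan}. \citet{chl} avoid both by restricting the third moment of the regression error. We restrict only its conditional mean. \citet{cky} show that one noisy network, taken alone, cannot reveal its error rates. Our result is compatible with theirs because we also observe outcomes.

The closest work is LQT. The model and the adjusted matrix $W$ below are theirs, as is the case $f=1$ of our Lemma~\ref{lm:mom}. They point out that this case cannot separate $\lambda$ from $p_1$. Our extension is in the spirit of corrected score methods \citep{nakamura}. When the model is observed without error, identification is studied by \citet{bdf}. \citet{lqt24} show that sufficiently rare errors can be ignored, whereas our error rates are fixed.

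Other methods that use a single measure restrict the true network. \citet{bh} estimate a parametric model of link formation, and obtain the error rates as in \citet{has}. \citet{hardy} use a parametric mixture. \citet{hl} and \citet{ldw} denoise a large network that has low-rank or sparse structure. \citet{lqt23} use no link data, but restrict how links relate to covariates. \citet{zhang} allows nonparametric spillovers and uses two network proxies. We know of no earlier result that identifies \eqref{eq:model} from one report per link with unknown error rates and unrestricted link formation.

\section{Model and Identification}\label{sec:id}

Let $n\ge2$. We consider two designs. In the \emph{unsymmetrized} design, the set $\mathcal E$ of potential links consists of the ordered pairs $ij$ with $i\ne j$, and $G$ may or may not be symmetric. In the \emph{symmetrized} design, $G$ and $H$ are symmetric and $\mathcal E$ consists of the unordered pairs.

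We identify $g\in\mathcal G=\{0,1\}^{\mathcal E}$ with its adjacency matrix, which has zero diagonal. We write $|g|$ for its number of links, and $g+e$ and $g-e$ for $g$ with entry $e$ set to one and to zero. Let $\iota$ be a vector of ones, and put
\[
J=\iota\iota'-I,\qquad q=1-p_1,\qquad \mu=X\beta,\qquad M(g)=(I-\lambda g)^{-1}.
\]

\subsection{Assumptions}

A \emph{structure} is a parameter $\vartheta=(\lambda,\beta,p_0,p_1)$ and a law of $(G,H,X,\varepsilon)$, with $X$ and $\varepsilon$ integrable, that satisfy the following.
\begin{itemize}
\item[(A1)] Given $(G,X)$, the reports $H_e$, $e\in\mathcal E$, are mutually independent.
\item[(A2)] $\Pr(H_e=1|G,X)=p_0+(q-p_0)G_e$, where $0\le p_0<q\le1$.
\item[(A3)] $E(\varepsilon|G,X,H)=0$, $I-\lambda G$ is invertible almost surely, and $\Pr(G\ne0)>0$.
\end{itemize}
Two structures in the same design are \emph{equivalent} if they give the same law of $(y,X,H)$. A parameter is \emph{identified} if it has the same value in every structure equivalent to the true one.

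Conditions (A2) and (A3) are those of LQT, apart from the requirement that some link can occur. They state (A1) for pairs of reports, and use mutual independence in their linear-in-means extension. Proposition~\ref{pr:2sls} needs only pairwise independence, but our two theorems use mutual independence.

Write $X=(x,X_2)$, where $x\in\mathbb R^n$ is the first column and has coefficient $\beta_1$. In place of LQT's shifter and rank condition, the theorems assume the following of the true structure.
\begin{itemize}
\item[(A4)] $\beta_1\neq0$, and $Xb=0$ almost surely only if $b=0$. Given $X_2$, either

(i) $x$ has a density on $\mathbb R^n$, or

(ii) $x$ is independent of $G$ and is not concentrated on an affine hyperplane.
\end{itemize}
Under (i), the law of $G$ given $X$ is arbitrary. Case (ii) covers a binary treatment assigned by independent coin flips.

\subsection{Adjusting the instruments}

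Following LQT, let $W=(H-p_0J)/(q-p_0)$, so that $E(W|G,X)=G$. For a function $f$ on $\mathcal G$, define
\[
f_{[ij]}(H)=q\,f(H+ij)+(1-q)\,f(H-ij).
\]
This averages $f$ over the report of $ij$ as if that link were known to exist.

\begin{lemma}\label{lm:mom}
Under (A1)--(A3), for every $i$ and every $f$,
\begin{equation}\label{eq:mom}
E\Big[f(H)(y_i-X_i\beta)-\lambda\sum_{j\ne i}f_{[ij]}(H)\,W_{ij}\,y_j\,\Big|\,G,X\Big]=0 .
\end{equation}
If $f$ is affine, pairwise independence suffices in (A1).
\end{lemma}

Let $u_{i,h}(\vartheta)$ be the expression inside the expectation when $f(H)=1\{H=h\}$. We say that $\tilde\vartheta$, with $\tilde p_0<\tilde q$, \emph{solves the moment conditions} if $E[u_{i,h}(\tilde\vartheta)|X]=0$ almost surely for all $i$ and $h$.

\subsection{Recovering the parameters from two regressions}

One instrument is especially useful: the number of links that $i$ reports. Let $\Delta=\diag(H\iota)$ and $R=(Hy,Jy,X)$. Let $Z$ be a matrix of functions of $X$ with $n$ rows, and assume:
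\begin{itemize}
\item[(R)] $E(Z'R)$ and $E(Z'Z)$ have full column rank, and $E[\|Z\|^2(1+\|y\|^2+\|X\|^2)]<\infty$.
\end{itemize}

\begin{proposition}\label{pr:2sls}
In either design, assume (A2), (A3), (R) and pairwise independence in (A1). Using instruments $Z$, let $\alpha$ be the 2SLS estimand of $y$ on $R$, and let $\tau$ be that of $\Delta(y-R\alpha)$ on $R$. Then $\alpha=(\alpha_1,\alpha_2,\beta')'$ and
\begin{equation}\label{eq:closed}
\lambda=\alpha_1+2\alpha_2+\tau_1 .
\end{equation}
If $\lambda\ne0$, then $p_0=-\alpha_2/\alpha_1$ and $p_1=-(\alpha_2+\tau_1)/\alpha_1$.
\end{proposition}

Condition (R) involves only observables. To see that it is not vacuous, suppose (A4)(ii) holds with finite fourth moments, and that the probabilities $\Pr(G_{ij}=1|X_2)$ are not all equal to one constant. Then $Z=(E(H|X)\mu,J\mu,X)$ has linearly independent columns, as one sees from the coefficients on $x$. It equals $E(R|X)$ when $\lambda=0$. For a fixed law of $(G,X)$, $\det E(Z'R)$ is rational in $\lambda$, so (R) fails for at most finitely many $\lambda$.

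\subsection{Identification without a rank condition}

Call the network \emph{exceptional} if the design is unsymmetrized, $\lambda\ne0$, $\det(I-\lambda g)>0$ for all $g\in\mathcal G$, and there is a constant $\rho>0$ such that, almost surely,
\begin{equation}\label{eq:exc}
\Pr(G=g|X)\ \propto\ \rho^{|g|}\det(I-\lambda g)\qquad\text{for all }g\in\mathcal G .
\end{equation}
Such networks exist whenever $0<|\lambda|<1/(n-1)$. To recover the error rates, though not $(\lambda,\beta)$, we use one more condition.
\begin{itemize}
\item[(A5)] Each of $E(Gy|X)$ and $E[(J-G)y|X]$ is nonzero with positive probability.
\end{itemize}
It holds, for example, if $E(y|G,X)$ has positive entries and $G$ is not always complete.

\begin{theorem}\label{th:id}
Suppose (A1)--(A4) hold, in either design.
\begin{itemize}
\item[(a)] $\beta$ is identified.
\item[(b)] If the network is not exceptional, $\lambda$ is identified. In particular, $\lambda$ is identified whenever $G$ is symmetric.
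\item[(c)] If the network is exceptional, then for each $\sigma\in[0,p_0/q]$ there is an equivalent structure with peer effect $\lambda\rho/(\rho+\sigma)$.
\item[(d)] If the network is not exceptional, $\lambda\ne0$, and (A5) holds, then $p_0$ and $p_1$ are identified.
\end{itemize}
Hence, when $p_0>0$, $\lambda$ is identified if and only if the network is not exceptional.
\end{theorem}

The proof rests on the fact that the moment conditions are linear in $\beta$ and in the matrix
\begin{equation}\label{eq:A}
A=\frac{\lambda}{q-p_0}\begin{pmatrix}1-q\\ q\end{pmatrix}\begin{pmatrix}-p_0&1-p_0\end{pmatrix},\qquad \tr A=\lambda .
\end{equation}
The difference of two solutions therefore satisfies a homogeneous linear system. If the two solutions disagree about both error rates, we reduce this system to the links of one individual. The reduced system imposes a polynomial equation on $X$, which (A4) rules out. If they agree about one rate, the system can be solved link by link, and this produces \eqref{eq:exc}.

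\begin{corollary}\label{co:two}
Under (A1)--(A4), $\lambda$ is identified for every network if $p_0$ is known. The same is true if the sample has two measures that each satisfy (A1)--(A3) and are independent given $(G,X)$.
\end{corollary}

\subsection{Concluding remarks about identification}\label{sec:rem}

\noindent\textbullet\quad\textbf{(Comparison of scenarios.)} The table compares what is known about $\lambda$. Its last column assumes (A1)--(A4).
\begin{center}\small
\begin{tabular}{lll}
\hline
Data & LQT & This paper\\\hline
Two measures & needs a shifter & identified\\
One unsymmetrized $H$, symmetric $G$ & needs a shifter & identified\\
One symmetrized $H$, symmetric $G$ & not covered & identified\\
One unsymmetrized $H$, asymmetric $G$ & error rates left open & identified unless exceptional\\\hline
\end{tabular}
\end{center}

\noindent\textbullet\quad\textbf{(The exceptional family is small.)} An exceptional network is independent of $X$, so any shifter rules it out. So does a single $g$ of probability zero, or $\lambda\ge1/(n-1)$. Independent links rule it out too, because a pair of reciprocal links has determinant $1-\lambda^2\ne1$. However, for small $\lambda$ the law \eqref{eq:exc} is close to that of i.i.d.\ links. We therefore expect imprecise estimates for nearly homogeneous directed networks.

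\medskip\noindent\textbullet\quad\textbf{(Condition (A4) cannot be dropped.)} In both examples below $X=x$, $\beta\ne0$, $0<|\lambda|<1$, $p_1>0$ and $0<r<1$. In both, $\lambda$ would be identified if $G$ were observed. Appendix A3 shows that $H$ does not identify it.

\emph{Example 1 (symmetrized).} The group consists of fixed couples, and partners share the same nonzero value of $x$. Each couple is linked with probability $r$, independently of the other couples and of $x$. There are no other links.

\emph{Example 2 (unsymmetrized).} Here $n=3$ and the $x_i$ are independent random signs. If $x_2=-x_3$, the links $12$ and $13$ are present independently with probability $r$. There are no other links.

\section{Estimation}\label{sec:est}

The sample consists of $S$ i.i.d.\ groups $(y_s,X_s,H_s)$.

\subsection{Closed-form estimation}

Run the two regressions of Proposition~\ref{pr:2sls} in the sample, using the residuals of the first in the second, and apply \eqref{eq:closed}. Let $v=y-R\alpha$, $A_0=E(Z'R)$, $B_0=E(Z'Z)$ and $\Sigma=(A_0'B_0^{-1}A_0)^{-1}A_0'B_0^{-1}$.

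\begin{proposition}\label{pr:asy}
Under the conditions of Proposition~\ref{pr:2sls}, $(\hat\alpha,\hat\tau)$ is root-$S$ asymptotically normal, with influence functions
\[
\psi_\alpha=\Sigma Z'v,\qquad \psi_\tau=\Sigma\big[Z'(\Delta v-R\tau)-E(Z'\Delta R)\psi_\alpha\big].
\]
So is $\hat\lambda$, with influence function $\psi_{\alpha,1}+2\psi_{\alpha,2}+\psi_{\tau,1}$.
\end{proposition}

\subsection{Minimum distance estimation}

To dispense with (R), we use all the moment conditions at once. We do so through an integrated moment criterion of the type studied by \citet{bierens}, \citet{dl} and \citet{lp}. For arrays $u_s$ and $u_t$ attached to groups $s$ and $t$, let
\[
\langle u_s,u_t\rangle=e^{-\|X_s-X_t\|^2/2}\sum_i\sum_{h,h'\in\mathcal G}2^{-|h-h'|}\,u_{s,i,h}\,u_{t,i,h'},
\]
where $|h-h'|$ is the Hamming distance. For each $i$, at most $n$ of the $u_{s,i,h}(\vartheta)$ are nonzero, so this takes time polynomial in $n$ to compute.

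Let $\Theta$ be a compact subset of $\{\beta_1\ne0,\ p_0<q\}$. It may include negative rates, so that a zero rate can be an interior point. Let $\bar H$ be the fraction of potential links reported in the sample. Define $\hat\vartheta$ as a minimizer of
\[
\hat Q(\tilde\vartheta)=S^{-2}\sum_{s,t}\langle u_s(\tilde\vartheta),u_t(\tilde\vartheta)\rangle
\quad\text{over }\tilde\vartheta\in\Theta\text{ with }\tilde p_0\le\bar H\le\tilde q .
\]

\begin{theorem}\label{th:est}
Suppose (A1)--(A5) hold, $\lambda\ne0$, and the network is not exceptional. Let $X$ and $\varepsilon$ have finite second moments, and let $\vartheta$ be interior to $\Theta$. Then $\hat\vartheta$ is consistent.

In the symmetrized design, assume further that $m\lambda^2\ne1$ for $m=1,\dots,n-2$. Then, in either design,
\[
\sqrt S(\hat\vartheta-\vartheta)\overset{d}{\longrightarrow}\mathcal N\big(0,\ \Omega^{-1}E(\zeta\zeta')\Omega^{-1}\big).
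\]
Here $\Omega_{kl}=E\langle\partial_ku_1,\partial_lu_2\rangle$ and $\zeta_k=-E[\langle u_1,\partial_ku_2\rangle|y_1,X_1,H_1]$ are evaluated at $\vartheta$, the subscripts $1$ and $2$ refer to two independent groups, and $\Omega$ is nonsingular.
\end{theorem}

The nonsingularity of $\Omega$ is a conclusion of the theorem. The excluded values of $\lambda$ are ones at which $I-\lambda g$ is singular for a star $g$.

\section{Conclusion}\label{sec:con}

With one continuous or randomly assigned regressor, a single misclassified network identifies the peer effect unless the true network is directed and has the law \eqref{eq:exc}. Several questions remain. Theorem~\ref{th:id} does not decide the boundary case of an exceptional network in which $p_0=0$ but the researcher does not know this. We have not extended the characterization to contextual effects, group fixed effects or row-normalized networks, all of which LQT handle when repeated reports are available. Nor have we studied the finite-sample behavior of the estimators.

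\begin{thebibliography}{99}\small
\bibitem[Bierens(1982)]{bierens} Bierens, H. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20, 105--134.
\bibitem[Boucher and Houndetoungan(2025)]{bh} Boucher, V. and A. Houndetoungan (2025). Estimating peer effects using partial network data. arXiv:2509.08145.
\bibitem[Bramoull\'e et al.(2009)]{bdf} Bramoull\'e, Y., H. Djebbari and B. Fortin (2009). Identification of peer effects through social networks. \emph{Journal of Econometrics} 150, 41--55.
\bibitem[Chang et al.(2022)]{cky} Chang, J., E. Kolaczyk and Q. Yao (2022). Estimation of subgraph densities in noisy networks. \emph{Journal of the American Statistical Association} 117, 361--374.
\bibitem[Chen et al.(2008)]{chl} Chen, X., Y. Hu and A. Lewbel (2008). Nonparametric identification of regression models containing a misclassified dichotomous regressor without instruments. \emph{Economics Letters} 100, 381--384.
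\bibitem[Dom\'inguez and Lobato(2004)]{dl} Dom\'inguez, M. and I. Lobato (2004). Consistent estimation of models defined by conditional moment restrictions. \emph{Econometrica} 72, 1601--1615.
\bibitem[Hardy et al.(2019)]{hardy} Hardy, M., R. Heath, W. Lee and T. McCormick (2019). Estimating spillovers using imprecisely measured networks. arXiv:1904.00136.
\bibitem[Hausman et al.(1998)]{has} Hausman, J., J. Abrevaya and F. Scott-Morton (1998). Misclassification of the dependent variable in a discrete-response setting. \emph{Journal of Econometrics} 87, 239--269.
\bibitem[Hayes and Levin(2026)]{hl} Hayes, A. and K. Levin (2026). Estimating peer effects in noisy, low-rank networks via network smoothing. arXiv:2605.03204.
\bibitem[Lavergne and Patilea(2013)]{lp} Lavergne, P. and V. Patilea (2013). Smooth minimum distance estimation and testing with conditional estimating equations: uniform in bandwidth theory. \emph{Journal of Econometrics} 177, 47--59.
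\bibitem[Lewbel et al.(2023)]{lqt23} Lewbel, A., X. Qu and X. Tang (2023). Social networks with unobserved links. \emph{Journal of Political Economy} 131, 898--946.
\bibitem[Lewbel et al.(2024)]{lqt24} Lewbel, A., X. Qu and X. Tang (2024). Ignoring measurement errors in social networks. \emph{Econometrics Journal} 27, 171--187.
\bibitem[Lewbel et al.(2025)]{lqt25} Lewbel, A., X. Qu and X. Tang (2025). Estimating social network models with link misclassification. arXiv:2509.07343.
\bibitem[Li et al.(2026)]{ldw} Li, Y., \'A. de Paula and W. Wang (2026). Estimating network spillovers under dense measurement error. arXiv:2607.19625.
\bibitem[Mahajan(2006)]{mahajan} Mahajan, A. (2006). Identification and estimation of regression models with misclassification. \emph{Econometrica} 74, 631--665.
\bibitem[Nakamura(1990)]{nakamura} Nakamura, T. (1990). Corrected score function for errors-in-variables models. \emph{Biometrika} 77, 127--137.
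\bibitem[Zhang(2020)]{zhang} Zhang, L. (2020). Spillovers of program benefits with missing network links. arXiv:2009.09614.
\end{thebibliography}

\section*{Appendix}

\subsection*{A1. Proofs of Lemma~\ref{lm:mom} and Proposition~\ref{pr:2sls}}

\begin{proof}[Proof of Lemma~\ref{lm:mom}]
By (A3) we may replace $y$ in \eqref{eq:mom} by $\bar y=M(G)\mu$. This is a function of $(G,X)$ and satisfies $\bar y_i-\mu_i=\lambda\sum_jG_{ij}\bar y_j$. So it is enough to show that
\[
E(f_{[ij]}W_{ij}|G,X)=G_{ij}E(f|G,X).
\]
Since $f_{[ij]}$ does not involve $H_{ij}$, the left side is $G_{ij}E(f_{[ij]}|G,X)$. When $G_{ij}=1$, the report $H_{ij}$ is Bernoulli$(q)$ and independent of the other reports, so $E(f_{[ij]}|G,X)=E(f|G,X)$. For affine $f$, only products of two reports appear in this argument.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:2sls}]
Put $\alpha_1=\lambda/(q-p_0)$, $\alpha_2=-p_0\alpha_1$ and $v=y-\alpha_1Hy-\alpha_2Jy-X\beta$. Lemma~\ref{lm:mom} with $f=1$ gives $E(v|X)=0$. By (R), $\alpha=(\alpha_1,\alpha_2,\beta')'$.

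Next take $f=\Delta_{ii}$, for which $f_{[ij]}=\Delta_{ii}-(H_{ij}-q)$. The lemma gives
\[
E\Big[\Delta_{ii}v_i+\alpha_1\sum_{j\ne i}(H_{ij}-q)(H_{ij}-p_0)y_j\,\Big|\,X\Big]=0 .
\]
Because $H_{ij}$ is binary, $(H_{ij}-q)(H_{ij}-p_0)=(p_1-p_0)H_{ij}+qp_0$. Thus $E(\Delta v-R\tau|X)=0$ for $\tau=(\alpha_1(p_0-p_1),\,-\alpha_1qp_0,\,0')'$, and by (R) this is the second estimand. The formulas follow by substitution.
\end{proof}

\subsection*{A2. The difference of two solutions}

Index the rows and columns of $2$-by-$2$ matrices by $0$ and $1$. For such a matrix $B$ and $e\in\mathcal E$, define an operator on functions $f:\mathcal G\to\mathbb R$ by
\[
(B^ef)(g)=B_{g_e0}\,f(g-e)+B_{g_e1}\,f(g+e).
\]
Operators on different links commute, and $B^eC^e=(BC)^e$. Let
\[
N=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \Gamma=\begin{pmatrix}1-p_0&1-q\\p_0&q\end{pmatrix},\qquad\text{so that}\quad A=\lambda\Gamma N\Gamma^{-1}.
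\]

Put $\Phi(h)=\Pr(H=h|X)$ and $Y_i(h)=E(y_i1\{H=h\}|X)$. The moment conditions at $\vartheta$ read
\begin{equation}\label{eq:op}
Y_i=\mu_i\Phi+\sum_{j\ne i}A^{ij}Y_j\qquad\text{for all }i .
\end{equation}
Put $\pi(g)=\Pr(G=g|X)$ and $F(g)=\pi(g)M(g)\mu$, with $F(g)=0$ when $\pi(g)=0$. By (A1)--(A3), $\Phi=(\prod_e\Gamma^e)\pi$ and $Y_i=(\prod_e\Gamma^e)F_i$. Hence \eqref{eq:op} is equivalent to
\begin{equation}\label{eq:S1}
F(g)=\mu\,\pi(g)+\lambda gF(g)\qquad\text{for all }g .
\end{equation}
Subtracting \eqref{eq:op} from its analogue at $\tilde\vartheta$ shows that $\tilde\vartheta$ solves the moment conditions if and only if, almost surely,
\begin{equation}\label{eq:S2}
\sum_{j\ne i}D^{ij}F_j=\delta_i\,\pi\qquad\text{for all }i,\qquad\text{where }\delta=Xb .
\end{equation}
Here $D=\Gamma^{-1}(A-\tilde A)\Gamma$ and $b=\tilde\beta-\beta$. Lemmas~\ref{lm:tri} and~\ref{lm:row} study \eqref{eq:S2} for an arbitrary constant matrix $D=(d_{kl})$ and vector $b$. Throughout this subsection $\lambda\ne0$, (A1)--(A4) hold, and $\kappa=b_1/\beta_1$.

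\emph{Reduction to (A4)(i).} Under (A4)(ii), $\pi$ depends only on $X_2$, so both sides of \eqref{eq:S2} are affine in $x$ given $X_2$. They therefore agree for all $x\in\mathbb R^n$, and \eqref{eq:S2} remains true if $x$ is replaced by an independent standard normal vector. This change preserves $\pi$ and the full rank of $X$. So in this subsection we may assume (A4)(i). The one step that uses (A5) is applied to the original $X$.

We will use the following fact.
\begin{itemize}
\item[(P)] If $Q$ is a homogeneous polynomial and $Q(\mu,\delta)=0$ with positive probability, then $Q(z,\kappa z)=0$ for all $z\in\mathbb R^n$.
\end{itemize}
Indeed, for some value of $X_2$ the polynomial $x\mapsto Q(X\beta,Xb)$ vanishes on a set of positive Lebesgue measure. It then vanishes identically, and so does its homogeneous part $Q(\beta_1x,b_1x)$.

\begin{lemma}\label{lm:tri}
Suppose \eqref{eq:S2} holds with $d_{01}d_{10}=0$. Then $b=0$ and $\det D=0$. If also $d_{00}=0$, then the following hold.
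\begin{itemize}
\item[(a)] If $d_{11}\ne0$, then $d_{01}=0$, $d_{10}\ne0$, and the network is exceptional.
\item[(b)] If $d_{11}=0$ and (A5) holds, then $D=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $X$, call $g$ \emph{extremal} if it is maximal under inclusion in the support of $\pi$ when $d_{10}=0$, or minimal there when $d_{10}\ne0$. At an extremal $g$, all terms of \eqref{eq:S2} that involve $d_{01}$ or $d_{10}$ vanish. This leaves
\[
[d_{00}(J-g)+d_{11}g]\,M(g)\mu=\delta .
\]
If $g$ is extremal with positive probability, (P) gives $d_{00}(J-g)+d_{11}g=\kappa(I-\lambda g)$. The diagonal shows $\kappa=0$, and then $d_{00}(J-g)=d_{11}g=0$. Hence $d_{00}d_{11}=0$, so $\det D=0$. Also $\delta=0$ almost surely, so $b=0$.

(a) Now every extremal network is empty, almost surely. If $d_{10}=0$ this means $G=0$ almost surely, contrary to (A3). So $d_{10}\ne0$, $d_{01}=0$, and $\pi(0)>0$ almost surely. With $\rho=-d_{10}/d_{11}\ne0$, equation \eqref{eq:S2} becomes
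\begin{equation}\label{eq:B}
\sum_jg_{ij}F_j(g)=\rho\sum_jg_{ij}F_j(g-ij)\qquad\text{for all }i,g .
\end{equation}

In the symmetrized design, let $g$ be the single link $12$. Then \eqref{eq:B} gives $F_k(g)=\rho\pi(0)\mu_k$ for $k=1,2$. By \eqref{eq:S1},
\[
\mu_1\pi(g)=\rho\pi(0)(\mu_1-\lambda\mu_2),\qquad \mu_2\pi(g)=\rho\pi(0)(\mu_2-\lambda\mu_1).
\]
These force $\mu_1^2=\mu_2^2$ almost surely, which is impossible. So the design is unsymmetrized.

Define $\pi^*(g)=\rho^{|g|}\det(I-\lambda g)$ and $F^*(g)=\rho^{|g|}\adj(I-\lambda g)\mu$. This pair satisfies \eqref{eq:S1}. It satisfies \eqref{eq:B} too, because by Cramer's rule the $j$th entry of $\adj(I-\lambda g)\mu$ does not involve column $j$ of $g$. Hence $(\pi^\circ,F^\circ)=(\pi,F)-\pi(0)(\pi^*,F^*)$ satisfies both equations, and it vanishes at $g=0$.

Suppose it does not vanish everywhere, and take a minimal $g$ at which it is nonzero. Then \eqref{eq:B} gives $gF^\circ(g)=0$, and \eqref{eq:S1} gives $F^\circ(g)=\mu\pi^\circ(g)$. So $\pi^\circ(g)\,g\mu=0$. Almost surely $g\mu\ne0$ for all $g\ne0$. Thus $\pi^\circ(g)=0$ and $F^\circ(g)=0$, a contradiction.

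This proves \eqref{eq:exc}, and evaluating it at a single link shows $\rho>0$. It remains to show that every $\pi(g)$ is positive. If not, take a minimal $g$ with $\pi(g)=0$. Then $g\ne0$, $\det(I-\lambda g)=0$, and $F(g)=0$ almost surely. The last equality forces $\adj(I-\lambda g)=0$. Deleting one link changes the determinant by a multiple of a cofactor, so the determinant stays zero. This contradicts minimality.

(b) Summing \eqref{eq:S2} over $g$ gives $d_{01}E(Gy|X)+d_{10}E[(J-G)y|X]=0$. One of the two coefficients is zero, so by (A5) both are.
\end{proof}

\begin{lemma}\label{lm:row}
Suppose that, almost surely, some real arrays $(\pi,F)$ with $\sum_g\pi(g)=1$ satisfy \eqref{eq:S1} and \eqref{eq:S2}, where $d_{01}\ne0$. The entries of $\pi$ need not be nonnegative.

In the unsymmetrized design, $\det D=0$. In the symmetrized design, there is $m\in\{0,\dots,n-2\}$ such that, identically in $(z_1,z_2)$,
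\begin{equation}\label{eq:star}
(\ell_0z_1+a\,d_{00}z_2)(\ell_1z_1+d_{11}z_2)=a\,d_{01}d_{10}\,z_2(\lambda z_1+az_2),
\end{equation}
where $a=1-m\lambda^2$, $\ \ell_0=m\lambda d_{11}-\kappa a$, and $\ell_1=\ell_0+\kappa\lambda^2+\lambda d_{11}$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one individual.} Fix $X$ and let $\mathcal E_1=\{12,\dots,1n\}$. Write $g=(g^1,w)$, where $g^1$ lists the entries in $\mathcal E_1$ and $w$ the others. Define
\[
(T_tf)(g^1)=\sum_{|w|=t}f(g^1,w),
\]
with $T_t=0$ for $t<0$. These maps commute with operators on links in $\mathcal E_1$. Let $t_0$ be the least $t$ for which $(T_t\pi,T_tF)\ne0$. It exists because $\pi$ has total mass one. Put $(\bar\pi,\bar F)=(T_{t_0}\pi,T_{t_0}F)$.

Fix $k\ne1$, and let $\sum'$ denote summation over the $j\ne k$ with $kj\notin\mathcal E_1$. Put $C_t=T_t[\sum'g_{kj}F_j]$, which is zero for $t\le0$. For $t<t_0$ we have $T_t[\sum'(1-g_{kj})F_j]=-C_t$. Apply $T_t$, with $t<t_0$, to row $k$ of \eqref{eq:S2}. The right side vanishes, and so does the term $D^{k1}F_1$ in the symmetrized design. What remains is
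\[
d_{01}C_{t+1}+(d_{11}-d_{00})C_t-d_{10}C_{t-1}=0 .
\]
Since $d_{01}\ne0$, induction gives $C_{t_0}=0$. Applying $T_{t_0}$ to row $k$ of \eqref{eq:S1} now yields
\begin{equation}\label{eq:Fk}
\bar F_k=\mu_k\bar\pi\quad\text{(unsymmetrized)},\qquad \bar F_k=\mu_k\bar\pi+\lambda N^{1k}\bar F_1\quad\text{(symmetrized)}.
\end{equation}
Row 1 of \eqref{eq:S1} and of \eqref{eq:S2} involves only links in $\mathcal E_1$. Hence, with sums over $k\ge2$,
\begin{equation}\label{eq:F1}
\bar F_1=\mu_1\bar\pi+\lambda\sum_kN^{1k}\bar F_k,\qquad \sum_kD^{1k}\bar F_k=\delta_1\bar\pi .
\end{equation}

\emph{Step 2: unsymmetrized design.} If $\bar\pi=0$, then \eqref{eq:Fk} and \eqref{eq:F1} give $\bar F=0$, contrary to the choice of $t_0$. So $\bar\pi$ is a nonzero null vector of $\sum_k\mu_kD^{1k}-\delta_1I$. The determinant of this matrix is a homogeneous polynomial in $(\mu,\delta)$ that vanishes almost surely. Apply (P) at $z=(0,1,0,\dots,0)'$. This gives $\det(D^{12})=0$, so $\det D=0$.

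\emph{Step 3: symmetrized design.} By \eqref{eq:Fk} and \eqref{eq:F1}, $(\bar F_1,\bar\pi)$ is a nonzero null vector of
\[
\begin{pmatrix}I-\lambda^2\sum_kN^{1k}&\ -\mu_1I-\lambda\sum_k\mu_kN^{1k}\\[3pt] \lambda\sum_k(DN)^{1k}&\ \sum_k\mu_kD^{1k}-\delta_1I\end{pmatrix}.
\]
Half of the columns are constant and half are linear in $(\mu,\delta)$, so the determinant is homogeneous. By (P) it vanishes at $\mu=(z_1,z_2,0,\dots,0)'$ and $\delta_1=\kappa z_1$, for all $z_1,z_2$.

At such a point, the links $1k$ with $k\ge3$ enter only through $N$ and $DN$. Both are upper triangular, with diagonals $(0,1)$ and $(0,d_{11})$. The matrix is therefore block triangular, with one diagonal block for each value of $(g_{13},\dots,g_{1n})$. If $m$ of these entries equal one, the block is the $4$-by-$4$ matrix
\[
\begin{pmatrix}P_1&P_2\\P_3&P_4\end{pmatrix}=\begin{pmatrix}aI-\lambda^2N&\ -z_1I-\lambda z_2N\\ m\lambda d_{11}I+\lambda DN&\ z_2D-\kappa z_1I\end{pmatrix}.
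\]
The product of the block determinants is the zero polynomial, so one of them is. Since $P_1$ and $P_2$ commute, the determinant of a block is that of
\[
P_4P_1-P_3P_2=\begin{pmatrix}\ell_0z_1+a\,d_{00}z_2&\ d_{01}(\lambda z_1+az_2)\\ a\,d_{10}z_2&\ \ell_1z_1+d_{11}z_2\end{pmatrix}.
\]
This gives \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lm:main}
Suppose $\tilde\vartheta$ solves the moment conditions, $\tilde\beta_1\ne0$, and the intervals $[p_0,q]$ and $[\tilde p_0,\tilde q]$ intersect. Then $D=\Gamma^{-1}(A-\tilde A)\Gamma$ satisfies $d_{00}=0$, $d_{01}d_{10}=0$ and $d_{11}=\lambda-\tilde\lambda$.

Consequently $\tilde\beta=\beta$. If the network is not exceptional then $\tilde\lambda=\lambda$, and if (A5) also holds then $\tilde\vartheta=\vartheta$.
\end{lemma}

\begin{proof}
The matrix $\lambda N-D$ is similar to $\tilde A$, so it is singular and has trace $\tilde\lambda$. Hence
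\[
\det D=\lambda d_{00},\qquad d_{00}+d_{11}=\lambda-\tilde\lambda .
\]
If $d_{01}d_{10}=0$, Lemma~\ref{lm:tri} gives $\det D=0$, so $d_{00}=0$. The remaining claims then follow from that lemma, since for $\lambda\ne0$ the range of $A$ determines $q$ and its kernel determines $p_0$.

Suppose instead that $d_{01}d_{10}\ne0$. Put $\gamma=\tr(A\tilde A)$ and $\omega=\lambda\tilde\lambda-\gamma$. The identities above give
\begin{equation}\label{eq:inv}
\gamma=\lambda(\lambda-d_{11}),\qquad \omega=-\lambda d_{00},\qquad d_{01}d_{10}=d_{00}(d_{11}-\lambda)=\omega\gamma/\lambda^2 .
\end{equation}
So $\gamma$, $\omega$, $d_{00}$, $\det D$ and $\tilde\lambda$ are all nonzero. In the unsymmetrized design this contradicts Lemma~\ref{lm:row}. In the symmetrized design \eqref{eq:star} holds for some $m$, and we argue in three steps. Let $\chi=\tilde\lambda/\lambda$.

\emph{Step 1: $m\gamma=1$.} If $a=0$, then $\ell_0=m\lambda d_{11}$ with $m\ne0$, and the coefficient of $z_1z_2$ in \eqref{eq:star} gives $d_{11}=0$. If $a\ne0$, the coefficient of $z_2^2$ gives
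\begin{equation}\label{eq:z22}
d_{00}d_{11}=a\,d_{01}d_{10},
\end{equation}
so $d_{11}=a(d_{11}-\lambda)$ by \eqref{eq:inv}. In both cases $m\lambda d_{11}=-a$. Therefore $m\gamma=m\lambda^2+a=1$, and in particular $\gamma>0$.

\emph{Step 2: $\omega$ has the sign of $\chi-1$.} If $a=0$, then $\lambda^2=\gamma$ and $\omega=(\chi-1)\gamma$.

If $a\ne0$, let $c=1+\kappa=\tilde\beta_1/\beta_1\ne0$. By Step 1, $d_{11}\ne0$ and $\ell_0=-ac\ne0$. The coefficient of $z_1^2$ in \eqref{eq:star} then gives $\ell_1=0$, which says $c\lambda^2=\gamma+ac$. The coefficient of $z_1z_2$, together with \eqref{eq:z22}, gives $\ell_0=\lambda d_{00}$, which says $\omega=ac$. Hence $\lambda\tilde\lambda=\gamma+\omega=c\lambda^2$, so $c=\chi$. It follows that
\[
\omega=(1-m\lambda^2)\chi=\chi-m(\gamma+\omega)=\chi-1-m\omega ,
\]
that is, $\omega=(\chi-1)/(m+1)$.

\emph{Step 3: exchanging the two solutions.} Define $(\tilde\pi,\tilde F)$ by applying $\prod_e(\tilde\Gamma^{-1})^e$ to $(\Phi,Y)$. The columns of $\tilde\Gamma$ sum to one, so $\tilde\pi$ has total mass one. These arrays satisfy \eqref{eq:S1} with $(\tilde\lambda,\tilde\beta)$, and \eqref{eq:S2} with $\tilde\Gamma^{-1}(\tilde A-A)\tilde\Gamma$ and $-b$.

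The numbers $\gamma$ and $\omega$ are symmetric in the two solutions, and $\tilde\lambda$, $\tilde\beta_1$ and $\beta_1$ are nonzero. So \eqref{eq:inv}, Lemma~\ref{lm:row} and Steps 1--2 apply with the roles exchanged. They show that $\omega$ also has the sign of $1/\chi-1$. Since $\omega\ne0$, this is possible only if $\chi<0$. But \eqref{eq:A} gives
\[
\gamma=\lambda\tilde\lambda\,\frac{(\tilde q-p_0)(q-\tilde p_0)}{(q-p_0)(\tilde q-\tilde p_0)},
\]
and the fraction is nonnegative because the intervals intersect. As $\gamma>0$, we get $\chi>0$, a contradiction.
\end{proof}

\subsection*{A3. Proofs of Theorem~\ref{th:id}, Corollary~\ref{co:two} and the examples}

\begin{proof}[Proof of Theorem~\ref{th:id}(a), (b) and (d)]
Consider an equivalent structure, and mark its objects with tildes. By Lemma~\ref{lm:mom}, $\tilde\vartheta$ solves the moment conditions. Both $[p_0,q]$ and $[\tilde p_0,\tilde q]$ contain $E(H_{12})$.

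We first show that $\tilde\beta_1\ne0$. With $B=\tilde\Gamma^{-1}A\tilde\Gamma$, equation \eqref{eq:op} gives
\[
\mu_1\tilde\pi=\tilde F_1-\sum_{j\ne1}B^{1j}\tilde F_j,\qquad \tilde F(g)=\tilde\pi(g)\tilde M(g)X\tilde\beta ,
\]
where we set $\tilde M(g)=0$ if $I-\tilde\lambda g$ is singular. Suppose $\tilde\beta_1=0$. Then $\mu_1$ is an eigenvalue, with eigenvector $\tilde\pi$, of a matrix that depends only on $X_2$. So $\mu_1$ takes finitely many values given $X_2$, contrary to (A4)(i). Under (A4)(ii), $\tilde\pi$ is a fixed linear transform of $\pi$ and so depends only on $X_2$. Then $\mu_1$ is a function of $X_2$, which is again a contradiction. Thus $\tilde\beta_1\ne0$, and the second structure satisfies (A4) as well.

If $\lambda\ne0$, Lemma~\ref{lm:main} gives all three claims. If $\lambda=\tilde\lambda=0$, then $X\beta=E(y|X)=X\tilde\beta$, so $\tilde\beta=\beta$. If $\lambda=0\ne\tilde\lambda$, exchange the two structures. Then $D$ is a nonzero multiple of $N$, which contradicts Lemma~\ref{lm:tri}(a). Finally, an exceptional network gives positive probability to asymmetric $g$, so a symmetric $G$ is never exceptional.
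\end{proof}

Part (c) and the examples use a common construction. Draw $(G,X)$ from the true law. Then draw $\tilde G$ from $G$, and draw $H$ from $\tilde G$ with independent errors at rates $(\tilde p_0,\tilde p_1)$, in such a way that $H$ has its true law given $(G,X)$. Last, draw $\varepsilon$ from its true law given $(G,X,H)$, independently of $\tilde G$ given these. Then $(y,X,H)$ has its true law, and
\[
E(y|\tilde G,X,H)=E[M(G)|\tilde G,X]\,X\beta .
\]
If this equals $(I-\tilde\lambda\tilde G)^{-1}X\tilde\beta$ and $\Pr(\tilde G\ne0)>0$, then $\tilde G$ and $\tilde\varepsilon=y-\tilde\lambda\tilde Gy-X\tilde\beta$ define an equivalent structure.

\begin{proof}[Proof of Theorem~\ref{th:id}(c)]
Form $\tilde G$ by adding each absent link independently with probability $\sigma$. Take $\tilde q=q$ and $\tilde p_0=(p_0-\sigma q)/(1-\sigma)\in[0,p_0]$. Since $\sigma q+(1-\sigma)\tilde p_0=p_0$, the law of $H$ given $(G,X)$ is unchanged.

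Let $E_0$ denote expectation when the links of $G$ are instead i.i.d.\ with odds $\rho$. Under that law, given $\tilde G$, the entries of $G$ are independent with $E_0(G|\tilde G)=\frac{\rho}{\rho+\sigma}\tilde G$. The true law is this law reweighted by $\det(I-\lambda G)$. The determinant and every cofactor are affine in each entry of $G$ separately. So, with $\tilde\lambda=\lambda\rho/(\rho+\sigma)$,
\[
E[M(G)|\tilde G,X]=\frac{E_0[\adj(I-\lambda G)|\tilde G]}{E_0[\det(I-\lambda G)|\tilde G]}=\frac{\adj(I-\tilde\lambda\tilde G)}{\det(I-\tilde\lambda\tilde G)}=(I-\tilde\lambda\tilde G)^{-1}.
\]
The denominator is positive because it is an average of positive numbers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:two}]
Suppose an equivalent structure has $\tilde\lambda\ne\lambda$. By the proof of Theorem~\ref{th:id}, the network is exceptional, and for each measure $d_{00}=d_{01}=0\ne d_{10}$. If $\tilde p_0=p_0$, then $A$ and $\tilde A$ both annihilate the first column of $\Gamma$, so $d_{10}=0$. This contradiction proves the first claim.

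With two measures $t=1,2$, the first row of each $D$ is zero and $d_{10}\ne0$. So $\tilde A^{(t)}$ is nonzero and has the same range as $A^{(t)}$, which gives $\tilde q^{(t)}=q^{(t)}$. In either structure,
\[
E\big[(q^{(1)}-H^{(1)}_{12})(q^{(2)}-H^{(2)}_{12})\big]=(q^{(1)}-p_0^{(1)})\,E\big[q^{(2)}-H^{(2)}_{12}\big].
\]
The last expectation is positive because an exceptional network has full support. Hence $\tilde p_0^{(1)}=p_0^{(1)}$, and we reach the same contradiction.
\end{proof}

\begin{proof}[Verification of Examples 1 and 2]
Form $\tilde G$ by deleting each link independently with probability $\sigma\in(0,p_1/(1-p_0)]$. Take $\tilde p_0=p_0$ and $\tilde q=p_0+(q-p_0)/(1-\sigma)\le1$. The law of $H$ given $(G,X)$ is unchanged. A link that has prior probability $r$ and is absent from $\tilde G$ is present in $G$ with probability $w=r\sigma/(1-r+r\sigma)$. Let $\tilde\lambda=(1-w)\lambda\ne\lambda$.

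In Example 1, let $\tilde\beta=\beta(1-\tilde\lambda)/(1-\lambda)$. If $i$ is linked in $\tilde G$, then $E(y_i|\tilde G,X)=x_i\beta/(1-\lambda)=x_i\tilde\beta/(1-\tilde\lambda)$. Otherwise $E(y_i|\tilde G,X)=x_i\beta[1-w+w/(1-\lambda)]=x_i\tilde\beta$.

In Example 2, let $\tilde\beta=\beta$. When $x_2=-x_3$,
\[
E(y_1|\tilde G,X)=\mu_1+\lambda\sum_{j=2,3}[w+(1-w)\tilde G_{1j}]\mu_j=\mu_1+\tilde\lambda\sum_{j=2,3}\tilde G_{1j}\mu_j .
\]
All other conditional means equal $\mu_i$. In both examples the construction gives an equivalent structure with peer effect $\tilde\lambda$.
\end{proof}

\subsection*{A4. Proofs in Section~\ref{sec:est}}

\begin{proof}[Proof of Proposition~\ref{pr:asy}]
Let bars denote sample means, and let $\hat\Sigma$ be the sample analogue of $\Sigma$. Then
\[
\hat\alpha-\alpha=\hat\Sigma\,\overline{Z'v},\qquad
\hat\tau-\tau=\hat\Sigma\big[\overline{Z'(\Delta v-R\tau)}-\overline{Z'\Delta R}\,(\hat\alpha-\alpha)\big].
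\]
Both $Z'v$ and $Z'(\Delta v-R\tau)$ have mean zero, by the proof of Proposition~\ref{pr:2sls}, and finite variance, by (R). The claim follows from the law of large numbers and the central limit theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:est}]
The matrix $(2^{-|h-h'|})$ is a Kronecker power of a positive definite matrix, so it defines an inner product on arrays indexed by $(i,h)$. Consider the real Hilbert space of complex array-valued functions of $\xi\in\mathbb R^{n\times K}$ that are square integrable under the standard normal law. In this space $\hat Q(\tilde\vartheta)=\|\hat U(\tilde\vartheta)\|^2$, where
\[
\hat U(\tilde\vartheta)(\xi)=S^{-1}\sum_su_s(\tilde\vartheta)\exp\{\mathrm i\tr(\xi'X_s)\}.
\]
By uniqueness of Fourier transforms, $U(\tilde\vartheta)=E\hat U(\tilde\vartheta)$ is zero if and only if $\tilde\vartheta$ solves the moment conditions.

Each $u_s$ is affine in $\eta=(A,\beta)$, which is a smooth function of the parameter. Hence
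\[
\hat U(\tilde\vartheta)=\hat U(\vartheta)-\hat L\,[\eta(\tilde\vartheta)-\eta(\vartheta)]
\]
for a linear map $\hat L$ on $\mathbb R^{4+K}$. Both $\hat U(\vartheta)$ and $\hat L$ are means of i.i.d.\ terms with finite second moments. So $\|\hat U(\vartheta)\|=O_p(S^{-1/2})$, and $\hat L$ converges in probability to its mean $L$.

\emph{Consistency.} It follows that $\hat Q$ converges to $\|U\|^2$ uniformly on $\Theta$, in probability. By (A5), $G$ is neither always empty nor always complete, so $p_0<E\bar H<q$. Thus, with probability tending to one, the constraint is slack on a neighborhood of $\vartheta$. Therefore $\|U(\hat\vartheta)\|$ tends to zero in probability, and so does the distance from $\hat\vartheta$ to the compact set $\{\tilde\vartheta\in\Theta:\tilde p_0\le E\bar H\le\tilde q\}$. By Lemma~\ref{lm:main}, $\vartheta$ is the only zero of the continuous function $U$ on this set. Hence $\hat\vartheta$ is consistent.

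\emph{Nonsingularity.} The matrix $\Omega$ is the Gram matrix of the elements $L\,\partial_k\eta(\vartheta)$. Suppose $\Omega\dot\vartheta=0$, and let $\dot A$ be the derivative of $A$ in the direction $\dot\vartheta$. Then $\sum_j\dot A^{ij}Y_j=-X_i\dot\beta\,\Phi$ almost surely. This is \eqref{eq:S2} with $b=-\dot\beta$ and
\[
D=\Gamma^{-1}\dot A\Gamma=\dot\lambda N+\lambda(\Gamma^{-1}\dot\Gamma N-N\Gamma^{-1}\dot\Gamma)=\begin{pmatrix}0&\alpha_1\dot p_1\\-\alpha_1\dot p_0&\dot\lambda\end{pmatrix},
\]
where $\alpha_1=\lambda/(q-p_0)\ne0$.

Suppose $d_{01}d_{10}\ne0$. In the unsymmetrized design, $\det D\ne0$ contradicts Lemma~\ref{lm:row}. In the symmetrized design, the coefficient of $z_2^2$ in \eqref{eq:star} gives $a=0$, that is, $m\lambda^2=1$, which we have excluded. So $d_{01}d_{10}=0$. Lemma~\ref{lm:tri} now gives $b=0$ and $D=0$, so $\dot\vartheta=0$.

\emph{Normality.} With probability tending to one, the first-order conditions hold: $\hat U(\hat\vartheta)$ is orthogonal to each $\hat L\,\partial_k\eta(\hat\vartheta)$. Substitute $\eta(\hat\vartheta)-\eta(\vartheta)=[\nabla\eta(\vartheta)+o_p(1)](\hat\vartheta-\vartheta)$ to obtain
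\[
[\Omega+o_p(1)]\sqrt S(\hat\vartheta-\vartheta)=S^{-1/2}\sum_s\zeta_s+o_p(1),
\]
where $\zeta_s$ is the copy of $\zeta$ for group $s$. The $\zeta_s$ are i.i.d.\ with mean zero and finite variance, so the central limit theorem completes the proof.
\end{proof}

\end{document}
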